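\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\MB}{\mathcal{M}^{\mathcal{B}}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Subbases of the Rubio de Francia basis]{On translation-invariant subbases of the Rubio de Francia basis in the infinite-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

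\begin{abstract}
Kosz proved that the Rubio de Francia basis $\RRR$ does not differentiate $L^\infty(\TT^\omega)$. We find all translation-invariant subbases of $\RRR$ that do. They are characterized by the Nagel--Stein cone condition in the Hilbert space $\ell^2$, and they differentiate $L^p(\TT^\omega)$ for every $p>1$. For every other such subbasis a generic set has upper density $1$ and lower density $0$ almost everywhere. We also show that no translation-invariant subbasis using all the Rubio de Francia shapes, not even the centered one, differentiates $L^1(\TT^\omega)$.
\end{abstract}

\maketitle

\section{Introduction}

In the infinite torus $\TT^\omega$ the validity of the Lebesgue differentiation theorem depends heavily on the sets over which one averages. Rubio de Francia's work on locally compact groups \cite{RDF} leads to a natural decreasing sequence of intervals $V_k$, obtained by halving one side at a time. Fern\'andez and Roncal \cite{FR} proved that the dyadic translates of the $V_k$ differentiate $L^1(\TT^\omega)$, and asked about the basis $\RRR$ of all translates.

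Kosz \cite{K} showed that $\RRR$ does not differentiate $L^\infty(\TT^\omega)$. More precisely, for every translation-invariant non-centered basis of intervals he constructed sets of arbitrarily small measure whose upper density is at least $e^{-8}$ almost everywhere. The later papers \cite{KMPRR, KRR, FKR} concern bases built from selected configurations of intervals, which are not translation-invariant. For the related problem for Gaussian measures see \cite{WYZZZ}.

The construction in \cite{K} uses the freedom to put the point anywhere in the interval. Our aim is to determine exactly how much of this freedom is compatible with differentiation. Let $\SSS \subset \RRR$ be a family of intervals whose closures contain ${\bf 0}$, and which has members of arbitrarily small diameter. It defines a \emph{translation-invariant subbasis} $\BB$ of $\RRR$ by $\BB(g) = \{g+Q : Q \in \SSS\}$. The largest $\SSS$ gives $\RRR$ itself. Each $Q \in \SSS$ has an \emph{order} $n$, meaning that it is close to a cube of side $2^{-n}$ in the first $n$ variables, and a \emph{center} $c(Q) \in \ell^2$; see Section~2. Consider the following condition.

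\begin{enumerate}[label=(C)]
\item There is $N \in \NN$ such that, for every $n \in \NN$, the set
$$
\{ c(Q) : Q \in \SSS \text{ has order at least } n \}
$$
can be covered by $N$ balls of radius $N2^{-n}$ in $\ell^2$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For a translation-invariant subbasis $\BB$ of $\RRR$ the following are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item $\BB$ differentiates $L^\infty(\TT^\omega)$,
\item $\BB$ differentiates $L^p(\TT^\omega)$ for every $p>1$,
\item the maximal operator $\MB$ is bounded on $L^p(\TT^\omega)$ for every $p>1$,
\item condition {\rm (C)} holds.
\end{enumerate}
If {\rm (C)} fails, then there are sets $A$ of arbitrarily small measure whose upper density is $1$ and whose lower density is $0$ at almost every point.
\end{theorem}

Since $\RRR$ violates (C), this contains the result of \cite{K}, with the optimal constant $1$ in place of $e^{-8}$. Much smaller bases already violate (C): the single sequence of averages over $g+V_{n^2}$ can diverge almost everywhere for a characteristic function. On the other hand, the point may move freely in the Euclidean ball inscribed in the cube. These and other examples are given in Section~5.

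The restriction $p>1$ cannot be removed, wherever the intervals are placed.

\begin{theorem}\label{thm:L1}
If $\SSS$ contains a translate of every $V_k$, then $\BB$ does not differentiate $L^1(\TT^\omega)$, nor $L(\log L)^\alpha(\TT^\omega)$ for any $\alpha<1$.
\end{theorem}

Thus, for such subbases, the set of exponents $p \in [1,\infty]$ for which $L^p(\TT^\omega)$ is differentiated is $(1,\infty]$ if (C) holds, and is empty otherwise.

Condition (C) is a Hilbert space form of the cone condition of Nagel and Stein \cite{NS}. Its ergodic counterpart, with the same alternative between convergence and sweeping out, is due to Bellow, Jones, and Rosenblatt \cite{BJR}. Those results rest on the doubling property, which is not available here, and in finite dimensions the choice of the norm in (C) is immaterial. The main part of our work is a Nagel--Stein inequality for boxes in $\RR^d$ with constants independent of $d$ (Theorem~\ref{thm:Rd}). For centered cubes it reduces to a theorem of Bourgain and Carbery, which we use. Other borrowed ideas are credited where they appear.

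\section{Preliminaries}

We write $\TT = \RR/\ZZ$ and let $\|t\|$ be the distance from $t$ to $\ZZ$. The group $\TT^\omega$ carries the Haar probability measure $m$ and the metric $\sum_i 2^{-i}\|g_i-h_i\|$. An \emph{interval} is a product of arcs, called its sides, all but finitely many of which equal $\TT$. The symbol $\TT^{n,\omega}$ stands for the product of the factors with indices greater than $n$, and $f_E$ is the mean of $f$ over $E$. The Euclidean norm is denoted by $|\cdot|$.

For $n \in \NN$ the Rubio de Francia intervals are
\begin{align*}
V_{n^2+r} &= (0,2^{-n})^n \times (0,2^{-r}) \times \TT^{n+1,\omega}, && 0 \le r \le n,\\
V_{n^2+n+j} &= (0,2^{-n-1})^j \times (0,2^{-n})^{n+1-j} \times \TT^{n+1,\omega}, && 1 \le j \le n,
\end{align*}
where $(0,2^0)$ is read as $\TT$. The family $\RRR$ consists of all their translates. We say that translates of these intervals have \emph{order} $n$. Their \emph{type} is $0$ in the first line and $j$ in the second. If $Q$ has order $n$ and ${\bf 0} \in \overline{Q}$, let $c_i \in [-2^{-n-1},2^{-n-1}]$, $i \le n$, be the midpoint of its $i$th side, and put
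$$
c(Q) = (c_1,\dots,c_n,0,0,\dots) \in \ell^2.
$$
The diameter of $Q$ is comparable to $2^{-n}$.

Let $\BB$ be given by a family $\SSS$. We say that $\BB$ \emph{differentiates $f$ at $g$} if $f_{g+Q} \to f(g)$ as $Q \in \SSS$ and $\diam Q \to 0$. It differentiates a class of functions if it differentiates each member almost everywhere. The upper and lower limits of $(\chi_A)_{g+Q}$ are the \emph{upper} and \emph{lower densities} of $A$ at $g$. Finally, $\MB f(g) = \sup_{Q \in \SSS} |f|_{g+Q}$.

We need two dimension-free theorems in $\RR^d$. For $v \in [0,\infty)^d$ let $H^v_t$ be the semigroup with Fourier multiplier $\exp(-t\sum_i v_i\xi_i^2)$, and write $H_t$ if all $v_i$ equal $1$. A probability measure is a \emph{Gaussian mixture} if its Fourier transform is $\EE \exp(-\sum_i v_i \xi_i^2)$ for some random $v$.

\begin{fact}[{Stein \cite[Chapter III]{St}}]\label{fact:1}
For $1<p\le\infty$ we have $\|\sup_{t>0}|H^v_t f|\|_p \le C_p\|f\|_p$, with $C_p$ independent of $d$ and $v$. By Minkowski's inequality, the same bound holds for the maximal operator of the dilates of any Gaussian mixture.
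\end{fact}

\begin{fact}[Bourgain \cite{B1}, Carbery \cite{C}]\label{fact:2}
Let $K_n$ be the average over the centered cube of side $2^{-n}$. For $1<p\le\infty$ we have $\|\sup_{n \in \ZZ}|K_nf|\|_p \le C_p\|f\|_p$, with $C_p$ independent of $d$.
\end{fact}

We will also use repeatedly that, for $1<p\le2$ and $a,b \ge 0$,
\begin{equation}\label{eq:conv}
b^p-a^p-pa^{p-1}(b-a) \gtrsim_p (b^{p/2}-a^{p/2})^2 \gtrsim_p (b-2a)_+^p.
\end{equation}
For the first inequality take $a=1$ and note that the quotient of the two sides is continuous, positive, and has positive limits as $b \to 0,1,\infty$. The second is immediate.

\section{On divergence of averages}

This section contains the negative results. We begin with bounded functions. Here $\SSS$ may be any family of intervals whose closures contain ${\bf 0}$, and the relevant assumption is the following.

\begin{enumerate}[label=(S)]
\item For every $N \in \NN$ there are $Q_1,\dots,Q_N \in \SSS$ of diameter less than $1/N$, an integer $n$, and $\ell_1,\dots,\ell_n>0$ with $\sum_i \ell_i \le 1/N$, such that for $i \le n$ the $i$th side of $Q_l$ has length at most $\ell_i$, and its midpoint $c_{l,i} \in [-\ell_i/2,\ell_i/2]$ satisfies
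$$
\sum_{i \le n} (c_{l,i}-c_{l',i})^2/\ell_i^2 \ge N^2, \qquad l \ne l'.
$$
\end{enumerate}

Every basis in \cite[Theorem~3.3]{K} satisfies (S). Indeed, take $n=4N^4$ and a sufficiently small interval of the basis with sides $\ell_i$, and translate it so that $c_{l,i}=l\ell_i/(2N)$.

\begin{lemma}\label{lem:CS}
If $\SSS \subset \RRR$ does not satisfy {\rm (C)}, then it satisfies {\rm (S)}.
\end{lemma}

\begin{proof}
Let $N'$ be large. For some $n$ the set in (C) is not covered by $N'$ balls of radius $N'2^{-n}$, so it contains $N'+1$ points at mutual distances greater than $N'2^{-n}$. If $Q$ has order $l \ge n$, then $|c(Q)| \le \sqrt{l}\,2^{-l-1} \le \sqrt n\,2^{-n-1}$. Hence $n>N'^2$. The part of $c(Q)$ beyond the $n$th coordinate has norm at most $\sqrt{l-n}\,2^{-l-1} \le 2^{-n-2}$. Therefore (S) holds with $\ell_i=2^{-n}$, provided $N'$ is large in terms of $N$.
\end{proof}

\begin{theorem}\label{thm:sweep}
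Assume {\rm (S)}. In the complete metric space of measurable sets with the distance $m(A \triangle A')$, the sets with upper density $1$ and lower density $0$ almost everywhere form a residual, hence dense, family.
\end{theorem}

The proof separates the centers by a single character, in the spirit of the Fourier criteria of \cite{ABJLRW}. It ends with a category argument of the kind introduced in \cite{JR}.

\begin{proof}
For a set $A$ and $\epsilon \in (0,1)$ let $E_\epsilon(A)$ be the open set of all $g$ such that $(\chi_A)_{g+Q}>1-\epsilon$ for some $Q \in \SSS$ with $\diam Q<\epsilon$. We first find $A$ with
\begin{equation}\label{eq:one}
m(A)=\epsilon \quad\text{and}\quad m(E_\epsilon(A))>1-\epsilon.
\end{equation}

Fix an integer $M>4/\epsilon^2$. Apply (S) with $N \ge M$ and keep only $Q_1,\dots,Q_M$. Write $c_l=(c_{l,i})_{i \le n}$ and $\tilde c_l = (c_{l,i}/\ell_i)_{i \le n}$. Let $\zeta$ be a standard Gaussian vector in the span of $\tilde c_1,\dots,\tilde c_M$, and define $\xi \in \ZZ^n$ by $\xi_i=\lfloor \zeta_i/(\sqrt N \ell_i) \rfloor$. Then
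$$
\Big|\xi\cdot c_l-\frac{\zeta\cdot\tilde c_l}{\sqrt N}\Big| \le \frac1N, \qquad \EE\sum_i\xi_i^2\ell_i^2 \le \frac{2M+2}{N}.
$$
For $l \ne l'$ the Gaussian variable $\zeta\cdot(\tilde c_l-\tilde c_{l'})/\sqrt N$ has variance at least $N$. So, as $N\to\infty$, the law of $\xi\cdot(c_l-c_{l'})$ modulo $1$ tends to the uniform one. In particular, $\xi\ne0$ with probability tending to $1$.

Let $J=(-\epsilon/4,\epsilon/4)\subset\TT$, $\alpha=\epsilon/2$, and $Z(t)=\sum_{l\le M}\chi_J(t+\xi\cdot c_l)$. Then $\int Z=M\alpha$ and $\EE\int Z^2\to M\alpha+M(M-1)\alpha^2$. Chebyshev's inequality gives
$$
\limsup_{N\to\infty}\EE\,|\{Z=0\}| \le \frac1{M\alpha}<\frac\epsilon2.
$$
Consequently, for some $N>1/\epsilon$ there is $\xi\neq0$ with $|\{Z=0\}|<\epsilon$ and $\sum_i\xi_i^2\ell_i^2<\epsilon^3/2$.

Put $A=\{g:\|\xi\cdot g\|<\epsilon/2\}$, so that $m(A)=\epsilon$. If $y$ is uniformly distributed in $Q_l$, then $\sum_i\xi_i(y_i-c_{l,i})$ has mean zero and variance less than $\epsilon^3/24$. It is therefore smaller than $\epsilon/4$ in modulus with probability greater than $1-\epsilon$. Hence $Z(\xi\cdot g)>0$ implies $g\in E_\epsilon(A)$, and \eqref{eq:one} follows.

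Now let $\mathcal G_k=\{A: m(E_{1/k}(A))>1-1/k\}$, $k \ge 2$. This family is dense, because we may add to any set a set from \eqref{eq:one} with $\epsilon$ small. It is also open. Indeed, a compact subset of $E_{1/k}(A)$ is served by finitely many $Q$ with a uniform margin, and $(\chi_A)_{g+Q}$ depends continuously on $A$, uniformly in $g$. If $A\in\bigcap_k\mathcal G_k$, then the decreasing sets $E_{1/k}(A)$ all have full measure, so $A$ has upper density $1$ almost everywhere. Since complementation is an isometry, Baire's theorem finishes the proof.
\end{proof}

We turn to integrable functions. Let $t_n$ be the number of types that occur among the members of $\SSS\subset\RRR$ of order $n$. Theorem~\ref{thm:L1} is a special case of the next result.

\begin{theorem}\label{thm:orlicz}
Assume that $\sup_nt_n=\infty$. Let $\varphi\colon[0,\infty)\to[1,\infty)$ be nondecreasing with $\varphi(t)=o(\log t/\log\log t)$ as $t\to\infty$. Then there is $f\ge0$ with $\int f\varphi(f)\,dm<\infty$ which $\BB$ fails to differentiate at almost every point.
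\end{theorem}

The lemma below is inspired by the counterexamples of Ornstein \cite{O} and Tao \cite{T} in ergodic theory. As there, mass which has already produced a large average spreads out and helps to produce large averages elsewhere.

\begin{lemma}\label{lem:tree1}
Assume {\rm (C)} and $\sup_nt_n=\infty$. For every sufficiently large $D \in \NN$ and every $n_0 \in \NN$ there are a function $F$ and a set $E$, depending on finitely many coordinates with indices greater than $n_0$, such that
$$
0\le F\le(32D)^D,\qquad \int F\,dm=1,\qquad m(E)\ge\tfrac12,
$$
and for each $g\in E$ there is $Q\in\SSS$ of order greater than $n_0$ with $F_{g+Q}\ge D/16$.
\end{lemma}

\begin{proof}
Put $\eta=1/(32D)$ and $W=2^D$, and choose $n$ with $t_n$ very large. By (C), at least $t_n/N$ members of $\SSS$ of order $n$ and of distinct types have centers in one ball of radius $N2^{-n}$, centered at $b$, say. Among them select $Q_0,\dots,Q_{W-1}$ of types $j_0>\dots>j_{W-1}>n_0$ with $j_{s-1}-j_s>W(2N/\eta)^2$. There are at most $W(2N/\eta)^2$ indices $i$ such that $|c_i(Q_t)-b_i|>\eta2^{-n-1}$ for some $t$. For $1\le s<W$ pick an index $i_s\in(j_s,j_{s-1}]$ which is not one of them.

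We use the variables $x_s=2^{n+1}g_{i_s}\in\RR/4\ZZ$, and write $y_s=x_s+2^{n+1}b_{i_s}$. For a function of these variables, averaging over $g+Q_t$ means averaging in the $s$th variable over an interval centered at $y_s+\delta_{s,t}$, where $|\delta_{s,t}|\le\eta$. This interval has length $2$ if $s\le t$ and length $1$ if $s>t$.

On $\RR/4\ZZ$ let $u$ be $(2\eta)^{-1}$ times the indicator of the $\eta$-neighborhood of $\{\frac12,\frac32\}$, and let $v$ be $\eta^{-1}$ times the indicator of the $\eta$-neighborhood of $3$. If $a_L$ denotes the centered average of length $L$, then
\begin{gather*}
a_1u=a_{2\eta}\chi_{(0,2)},\qquad a_2v=a_{2\eta}\chi_{(2,4)},\\
a_2u=\tfrac12a_{2\eta}\big(\chi_{(-1/2,3/2)}+\chi_{(1/2,5/2)}\big).
\end{gather*}
These three functions take values in $[0,1]$ and have mean $\frac12$. The means of $(a_2u)^2$ and $(a_2v)^2$ are at most $\frac38$ and $\frac12$, respectively. Define functions $F_h$ of $2^h-1$ variables by $F_0=1$ and
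\begin{equation}\label{eq:rec}
F_{h+1}(x',x,x'')=u(x)F_h(x')+v(x)F_h(x'').
\end{equation}
Let $F=F_D(x_1,\dots,x_{W-1})$. It has mean $1$, and $F\le\eta^{-D}$ because $u$ and $v$ have disjoint supports.

Let $Y_h$ be the result of applying $a_2$ to $F_h$ in all variables, evaluated at a uniformly distributed point. Then $\EE Y_h=1$, and \eqref{eq:rec} gives $\EE Y_{h+1}^2\le\frac78\EE Y_h^2+1$. Hence $\EE Y_h^2\le8$.

The recursion arranges the indices $1,\dots,W-1$ in a binary tree. Given $g$, descend from the root, turning at the vertex $s$ to the left subtree if $y_s\in[0,2)$ and to the right one otherwise. This determines $t\in\{0,\dots,W-1\}$ such that $s>t$ at each left turn and $s\le t$ at each right turn. In the latter case the whole left subtree of $s$ also has indices at most $t$. The values $z_1,\dots,z_D$ of $y_s$ met on the way are independent and uniform. With probability at least $1-8\eta D=\frac34$, all of them are at distance greater than $2\eta$ from $\frac12\ZZ$. In that event, for $|\delta| \le \eta$, we have $a_1u(z_l+\delta)=1$ at each left turn and $a_2v(z_l+\delta)=1$ at each right turn. Moreover, $a_2u(z_l+\delta)=\frac12$ for $l$ in
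$$
\Lambda=\{l:z_l\in(2,\tfrac52)\cup(\tfrac72,4)\}.
$$
Following \eqref{eq:rec} along the path, and dropping nonnegative terms, we obtain
$$
F_{g+Q_t}\ge\frac12\sum_{l\in\Lambda}Y^{(l)},
$$
where $Y^{(l)}$ is the average of the function attached to the left subtree of the $l$th vertex. Conditionally on $z_1,\dots,z_D$, the number $t$ is fixed and the variables off the path are independent and uniform. So the $Y^{(l)}$, $l\in\Lambda$, are conditionally independent, with mean $1$ and variance at most $8$. The size of $\Lambda$ is binomial with parameters $D$ and $\frac14$. By Chebyshev's inequality, $\sum_{l\in\Lambda}Y^{(l)}\ge D/8$ with probability at least $\frac34$ if $D$ is large. We let $E$ be the intersection of the two events.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
If (C) fails, Lemma~\ref{lem:CS} and Theorem~\ref{thm:sweep} provide a characteristic function with the required property. So assume (C). Since $\varphi((32D)^D)=o(D)$, there are large $D_l$ with
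$$
\frac{l}{D_l}\,\varphi\big((32D_l)^{D_l}\big)\le2^{-l},\qquad l\in\NN.
$$
Apply Lemma~\ref{lem:tree1} with $D=D_l$ and with $n_0$ increasing so fast that the resulting pairs $(F^{(l)},E^{(l)})$ depend on disjoint sets of coordinates. Put $f=\sup_l(l/D_l)F^{(l)}$. The terms have summable integrals, so the supremum is finite and attained almost everywhere. As $l\le D_l$, we get $\int f\varphi(f)\,dm\le\sum_l2^{-l}$. By the second Borel--Cantelli lemma, almost every $g$ lies in infinitely many $E^{(l)}$. At such a point the upper limit of $f_{g+Q}$ is infinite.
\end{proof}

\section{On maximal operators in $\RR^d$}

For $n\in\ZZ$ and $0\le j\le d$ let $A_{n,j}$ be the average over the centered box $2^{-n}([-1,1]^j\times[-2,2]^{d-j})$. This section is devoted to the following result.

\begin{theorem}\label{thm:Rd}
Let $N \in \NN$ and $\Omega\subset\RR^d\times\ZZ$. Suppose that for every $n \in \ZZ$ the set
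$$
Z_n=\{c:(c,l)\in\Omega\text{ for some }l\ge n\}
$$
can be covered by $N$ Euclidean balls of radius $N2^{-n}$. Then
$$
\mathfrak Mf(x)=\sup_{(c,n)\in\Omega}\ \max_{0\le j\le d}A_{n,j}|f|(x+c)
$$
satisfies $\|\mathfrak Mf\|_p\le C_{p,N}\|f\|_p$ for all $p>1$, with $C_{p,N}$ independent of $d$.
\end{theorem}

By monotone convergence we may let $n$ run over a finite interval of integers. Implicit constants depend only on the exponents, on $N$, and on the number $R$ below. They never depend on $d$ or on the range of $n$.

We identify measures with convolution operators. For a measure $\mu$ on $\RR$, the operator $\mu^i$ acts in the $i$th variable. Except in $H_t$, a subscript $n$ or $s$ on a measure or an operator defined at unit scale denotes its dilate to the scale $2^{-n}$ or $2^{-s}$; dilation of a measure preserves its total mass. Let
$$
k=\chi_{[-1/2,1/2]},\qquad \pi(u)=\tfrac12e^{-|u|},\qquad K=k^{\otimes d},\qquad P=\pi^{\otimes d}.
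$$
Since $\hat\pi(\xi)=\int_0^\infty e^{-v\xi^2}e^{-v}\,dv$, the measure $P$ is a Gaussian mixture. Let $\gamma$ be the density with $\hat\gamma(\xi)=e^{-\xi^2}$, and write $D^i_uf(x)=f(x+ue_i)-f(x)$. For a fixed $R\ge1$ put
$$
\Phi f(x)=\sup_{|c|\le R}|Kf(x+c)|,\qquad \Phi^if(x)=\sup_{v\in\RR}e^{-|v|/4}\,\Phi f(x+ve_i).
$$
Sublinearity and translation invariance give
\begin{equation}\label{eq:sub}
|D^i_u\Phi f|\le\Phi(D^i_uf).
\end{equation}

Our first goal is to bound $\sup_n\Phi_nf$. Lemma~\ref{lem:point} will control the smoothed function $P_n\Phi_nf$. The next three lemmas will control the difference $\Phi_nf-P_n\Phi_nf$, one coordinate at a time.

\begin{lemma}\label{lem:point}
For $1<q\le2$ we have $P(\Phi f)^q\lesssim PK|f|^q$ pointwise. In particular, $\|\Phi f\|_q\lesssim\|f\|_q$.
\end{lemma}

\begin{proof}
For $g\ge0$ on $\RR$ and $\sigma>0$ put $\phi g(x)=\sup_{|c|\le R}e^{-\sigma c^2}k*g(x+c)$. We claim that for $\sigma=\sigma(q,R)$ large enough and for every translate $w$ of $\pi$,
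\begin{equation}\label{eq:1d}
\int(\phi g)^qw\le\int(k*g^q)\,w.
\end{equation}
This means that $\pi*(\phi g)^q\le\pi*k*g^q$. Since $\Phi f\le e^{\sigma R^2}\phi^1\cdots\phi^d|f|$ and convolutions commute, the lemma follows by applying the claim in each variable in turn.

We may assume that the right side of \eqref{eq:1d} is finite. Let $a=k*g$, $\mu=a^{q/2}$, $G=g^{q/2}$, and $\mathcal J=\int(k*g^q-a^q)w$. In this proof $\|\cdot\|_w$ is the norm of $L^2(w)$. We have $w(x)\le e^{|x-y|}w(y)$, so bounded translations are uniformly bounded on $L^2(w)$. By \eqref{eq:conv},
$$
\int_{-1/2}^{1/2}\|G(\cdot+t)-\mu\|_w^2\,dt\lesssim\mathcal J.
$$
For $|h|\le\frac12$ we compare both $G(\cdot+t)$ and $G(\cdot+t+h)$ with $\mu$, and average over those $t$ for which $t,t+h\in[-\frac12,\frac12]$. This gives $\|G(\cdot+h)-G\|_w^2\lesssim\mathcal J$. By the triangle inequality,
\begin{equation}\label{eq:J}
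\|G-k*G\|_w^2+\sup_{|t|\le R+1}\|G(\cdot+t)-\mu\|_w^2\lesssim\mathcal J.
\end{equation}

Define $E(x)\geq 0$ by letting $E(x)^{2/q}$ be the supremum, over both signs and $0<|c|\le R$, of the mean of $|G(y)-\mu(x)|^{2/q}$ over $y$ between $x\pm\frac12$ and $x\pm\frac12+c$. For such $y$,
$$
|G(y)-\mu(x)|\le|G-k*G|(y)+\int_{|t|\le R+1}|G(x+t)-\mu(x)|\,dt.
$$
The Hardy--Littlewood operator restricted to intervals of length at most $R$ is bounded on $L^q(w)$. So \eqref{eq:J} yields $\int E^2w\le C_1\mathcal J$ with $C_1=C_1(q,R)$.

We have $a(x+c)-a(x)=\int_0^c\big(g(x+t+\frac12)-g(x+t-\frac12)\big)\,dt$ and
$$
|g(y)-a(x)|\lesssim\mu(x)^{2/q-1}|G(y)-\mu(x)|+|G(y)-\mu(x)|^{2/q}.
$$
Therefore, with $\mu=\mu(x)$ and $E=E(x)$,
$$
a(x+c)\le\mu^{2/q}+C|c|\big(\mu^{2/q-1}E+E^{2/q}\big).
$$
It remains to check that, for large $\sigma$, the $q$th power of $e^{-\sigma c^2}$ times the right side is at most $\mu^2+E^2/C_1$. Integration against $w$ then gives \eqref{eq:1d}. By homogeneity and continuity we may take $\mu=1$. If $E\le1$, the expression is at most
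$$
\exp\big(q(2C|c|E-\sigma c^2)\big)\le\exp(qC^2E^2/\sigma).
$$
If $E>1$, it is at most $(1+C\sigma^{-1/2}E^{2/q})^q$. For large $\sigma$ both bounds are at most $1+E^2/C_1$ in their respective ranges.
\end{proof}

\begin{lemma}\label{lem:L2}
For each $i$,
$$
\|\Phi^ig\|_2^2\lesssim\int(1+|\xi_i|)^{-1/2}\exp\Big(-\frac1{26}\sum_{l\ne i}\min\{\xi_l^2,1\}\Big)|\hat g(\xi)|^2\,\frac{d\xi}{(2\pi)^d}.
$$
\end{lemma}

\begin{proof}
We may assume that $g$ is a Schwartz function. Put $G=Kg$ and $\mathcal NG(x)=\sup_ve^{-|v|/4}|G(x+ve_i)|$. The embedding $H^{3/4}(\RR)\subset L^\infty(\RR)$, localized by a smooth cutoff to intervals of unit length, gives
$$
\|\mathcal NG\|_2^2\lesssim\int(1+|\xi_i|)^{3/2}|\hat G(\xi)|^2\,\frac{d\xi}{(2\pi)^d}.
$$
In the definition of $\Phi^i$ we may assume $c_i=0$, at the cost of a factor $e^{R/4}$. Then
$$
G(x+c)=\sum_{S\not\ni i}\int_{\prod_{l\in S}[0,c_l]}\partial_SG(x+t)\,dt,
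$$
where $S$ runs over sets of indices, $\partial_S=\prod_{l\in S}\partial_l$, and the integrals are oriented. Let $M_S$ be the composition of the one-dimensional non-centered maximal operators in the variables of $S$. Its norm on $L^2$ is at most $C_0^{|S|}$ for an absolute constant $C_0$. Put $\kappa=1/(24C_0^2)$. Since $\sum_S\prod_{l\in S}(c_l^2/\kappa)\le e^{R^2/\kappa}$, the Cauchy--Schwarz inequality gives
$$
(\Phi^ig)^2\lesssim\sum_{S\not\ni i}\kappa^{|S|}(M_S\,\mathcal N\partial_SG)^2.
$$
Hence
$$
\|\Phi^ig\|_2^2\lesssim\int(1+|\xi_i|)^{3/2}\,\hat k(\xi_i)^2\prod_{l\ne i}\Big(1+\frac{\xi_l^2}{24}\Big)\hat k(\xi_l)^2\,|\hat g(\xi)|^2\,\frac{d\xi}{(2\pi)^d}.
$$
The elementary inequality $\sin^2t\le t^2/(1+t^2/3)$ says that $\hat k(\xi)^2\le(1+\xi^2/12)^{-1}$. So each factor in the product is at most $1-\xi_l^2/(24+2\xi_l^2)\le\exp(-\min\{\xi_l^2,1\}/26)$.
\end{proof}

The next lemma is a square function form of the Efron--Stein inequality \cite{ES}. It is proved by duality, as is Pisier's inequality \cite{P}.

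\begin{lemma}\label{lem:poinc}
For $1<p\le2$ and $h_n\in L^p$,
$$
\Big\|\Big(\sum_n|h_n-P_nh_n|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_{n,i}\int|D^i_{2^{-n}u}h_n|^2\pi(u)\,du\Big)^{1/2}\Big\|_p.
$$
\end{lemma}

\begin{proof}
For $0<t<1$ let $P^t=((1-t)\delta_0+t\pi)^{\otimes d}$, and let $P^{t,i}$ be the same product with the $i$th factor replaced by $\delta_0$. Differentiating in $t$ and using the symmetry of $\pi$, we get for real $h$ and $\varphi$
$$
\langle h-Ph,\varphi\rangle=\frac12\int_0^1\sum_i\int\langle D^i_uh,D^i_uP^{t,i}\varphi\rangle\,\pi(u)\,du\,dt.
$$
Fix $x$ and let $X$ have law $P^t$. The conditional expectations of $\varphi(x+X)$ given $X_i$ equal $F_i(X_i)$, where $F_i(u)=P^{t,i}\varphi(x+ue_i)$. After centering they are orthogonal projections onto mutually orthogonal spaces, so $\sum_i\Var F_i(X_i)\le P^t\varphi^2(x)$. Also $\Var F_i(X_i)\ge t(1-t)\int|F_i(u)-F_i(0)|^2\pi(u)\,du$. Thus
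$$
\sum_i\int|D^i_uP^{t,i}\varphi|^2\pi(u)\,du\le\frac{P^t\varphi^2}{t(1-t)}.
$$
Since $P^t$ is a Gaussian mixture, Fact~\ref{fact:1} and duality give
$$
\Big\|\sum_nP^t_n\varphi_n^2\Big\|_{p'/2}\lesssim\Big\|\sum_n\varphi_n^2\Big\|_{p'/2}
$$
for any functions $\varphi_n$. We now sum the rescaled identities over $n$ and apply the Cauchy--Schwarz and H\"older inequalities. The lemma follows by duality, because $(t(1-t))^{-1/2}$ is integrable.
\end{proof}

We also need a dyadic version of Stein's dimension-free $g$-function estimate. The proof is his \cite[Chapter II]{St}.

\begin{lemma}\label{lem:g}
For $1<p\le2$ and $v\in[0,\infty)^d$,
$$
\Big\|\Big(\sum_{n,i}4^{-n}v_i|\partial_iH^v_{4^{-n}}f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p,
$$
uniformly in $v$.
\end{lemma}

\begin{proof}
Freezing the variables with $v_i=0$ and rescaling the others, we may take $H^v_t=H_t$. We may also assume that $f\ge0$ is nonzero, bounded, and compactly supported. Let $u_t=H_tf$ and $I(t)=\int|\nabla u_t|^2u_t^{p-2}$. Then $\frac{d}{dt}\int u_t^p=-p(p-1)I(t)$. The function $(a,b)\mapsto|a|^2b^{p-2}$ is convex on $\RR^d\times(0,\infty)$, so $I$ is nonincreasing by Jensen's inequality. Hence $\sum_n4^{-n}I(4^{-n})\lesssim\|f\|_p^p$. The sum in the lemma is at most
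$$
\big(\sup_tu_t\big)^{2-p}\sum_n4^{-n}|\nabla u_{4^{-n}}|^2u_{4^{-n}}^{p-2},
$$
and we conclude by H\"older's inequality and Fact~\ref{fact:1}.
\end{proof}

We can now treat cubes whose centers move in Euclidean cones. The induction on the exponent goes back to \cite{NSW}. Coordinatewise deformations of a product kernel, combined with complex interpolation, were used for centered cubes in \cite{B2, MSW}.

\begin{proposition}\label{prop:cone}
For $1<p\le\infty$ we have $\|\sup_n\Phi_nf\|_p\lesssim\|f\|_p$.
\end{proposition}

\begin{proof}
Suppose that the assertion holds for an exponent $q$, as it does for $q=\infty$. We prove it for $p=2$, and for all $p$ with $\frac12<\frac1p<\frac12+\frac1{2q}$. Iteration then gives every $p\in(1,2]$, and interpolation gives the rest. Choose $p_1,r\in(1,2]$ and $\theta\in(0,1)$ such that
$$
\frac1p=\frac{1-\theta}{p_1}+\frac\theta2,\qquad\frac1{p_1}=\frac12+\Big(1-\frac r2\Big)\frac1q.
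$$
For $p=2$ we take $p_1=r=2$. We may assume that $f\in L^2\cap L^p$.

\emph{Step 1: reduction to a square function.} For $1<q_0<p$, Lemma~\ref{lem:point} gives $P_n\Phi_nf\lesssim(P_nK_n|f|^{q_0})^{1/q_0}$. By Facts~\ref{fact:1} and~\ref{fact:2}, $\|\sup_nP_n\Phi_nf\|_p\lesssim\|f\|_p$. So it suffices to estimate the right side of Lemma~\ref{lem:poinc} for $h_n=\Phi_nf$.

Let $\beta=\gamma'$, and define $\nu$ by $\hat\nu(\xi)=(1-e^{-3\xi^2})/(\ii\xi)$. This is a bounded function with Gaussian decay, and $\gamma_s-\gamma_{s-1}=\nu_s*\beta_s$. Put
$$
\Psi^{0,i}g=\Phi^ig,\qquad\Psi^{s,i}g=\Phi^i(\nu_s^ig),\quad s\ge1.
$$
We expand $f=\gamma^if+\sum_{s\ge1}\nu^i_s\beta^i_sf$ and note that $D^i_u\gamma^if=\int_0^u\beta^if(\cdot+ve_i)\,dv$. By \eqref{eq:sub},
$$
|D^i_u\Phi f|\lesssim(1+|u|)e^{|u|/4}\sum_{s\ge0}\Psi^{s,i}\beta_s^if.
$$
The factor in front of the sum belongs to $L^2(\pi)$. It is therefore enough to prove that, for $s\ge0$,
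\begin{equation}\label{eq:goal}
\Big\|\Big(\sum_{n,i}|\Psi^{s,i}_n\beta^i_{n+s}f|^2\Big)^{1/2}\Big\|_p\lesssim2^{-\theta s/4}\|f\|_p.
\end{equation}
From now on $s$ is fixed, and all constants are independent of it.

\emph{Step 2: an analytic family.} Let $\varrho(u)=\frac18e^{-|u|/4}$ and $\psi=2-\hat\varrho-\hat\gamma_s$, so that $0\le\psi(\xi)\le17\min\{\xi^2,1\}$. For complex $z$ let $T^z$ have the multiplier $\exp(-z\sum_l\psi(\xi_l))$, and let $T^{z,i}$ be defined in the same way with the term $l=i$ omitted. For $t>0$ each one-dimensional factor of $T^t$ is the probability measure
\begin{equation}\label{eq:poisson}
e^{-2t}\sum_{j\ge0}\frac{t^j}{j!}(\varrho+\gamma_s)^{*j}\ \ge\ te^{-2t}(\varrho+\gamma_s).
\end{equation}
In particular, $T^t$ is a Gaussian mixture.

Consider the map $(g_{n,i})\mapsto(\Phi_nT^t_n|g_{n,i}|)$. It is bounded on $L^r(\ell^r)$ by Lemma~\ref{lem:point}, and on $L^q(\ell^\infty)$ by our assumption and Fact~\ref{fact:1}. After linearizing the suprema and interpolating, we see that it is bounded on $L^{p_1}(\ell^2)$, uniformly in $t$. Next, both $k$ and $k*|\nu_s|$ are $O(e^{-|x|/4})$. Their translates by $v$, multiplied by $e^{-|v|/4}$, are thus $O(k*\varrho)$. Together with \eqref{eq:poisson} this gives
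$$
\Psi^{s,i}T^{t,i}g\lesssim\Phi(\varrho^iT^{t,i}|g|)\le t^{-1}e^{2t}\,\Phi(T^t|g|).
$$
Consequently,
\begin{equation}\label{eq:line0}
\|(\Psi^{s,i}_nT_n^{t,i}g_{n,i})\|_{L^{p_1}(\ell^2)}\lesssim t^{-1}e^{2t}\|(g_{n,i})\|_{L^{p_1}(\ell^2)},\qquad t>0.
\end{equation}
On the other hand, $|\hat\nu_s(\xi)|\lesssim\min\{1,2^{-s}|\xi|\}$. With $\delta=10^{-3}$, Lemma~\ref{lem:L2} therefore yields
\begin{equation}\label{eq:line1}
\|(\Psi^{s,i}_nT_n^{z,i}g_{n,i})\|_{L^2(\ell^2)}\lesssim2^{-s/4}\|(g_{n,i})\|_{L^2(\ell^2)},\qquad\operatorname{Re}z\ge-\delta.
\end{equation}

Let $L_{n,i}$ be any linearization of $\Psi_n^{s,i}$, obtained by choosing $c$ and $v$ as measurable functions of $x$. On the strip $0\le\operatorname{Re}w\le1$ consider the analytic family
$$
(g_{n,i})\mapsto w^2e^{3\delta w^2}\big(L_{n,i}T_n^{-\delta w^2,i}g_{n,i}\big).
$$
By \eqref{eq:line1} its norm on $L^2(\ell^2)$ is $O(2^{-s/4})$ in the whole strip. For $w=\ii y$ we have $-\delta w^2=\delta y^2\ge0$, and by \eqref{eq:line0} the norm on $L^{p_1}(\ell^2)$ is $O(1)$. Stein's interpolation theorem at $w=\theta$ gives, with $\epsilon=\delta\theta^2$,
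\begin{equation}\label{eq:interp}
\|(\Psi^{s,i}_nT_n^{-\epsilon,i}g_{n,i})\|_{L^p(\ell^2)}\lesssim2^{-\theta s/4}\|(g_{n,i})\|_{L^p(\ell^2)}.
\end{equation}

\emph{Step 3: conclusion.} We apply \eqref{eq:interp} to $g_{n,i}=\beta^i_{n+s}T_n^{\epsilon,i}f$. By \eqref{eq:poisson}, $T^\epsilon=\EE H_1^v$, where the $v_l$ are independent and take the value $4^{-s}$ with a common probability $\rho\ge\epsilon e^{-2\epsilon}$. Hence
$$
\rho\,g_{n,i}=\EE\big[\chi_{\{v_i=4^{-s}\}}\,2^{-n}\sqrt{v_i}\,\partial_iH^v_{4^{-n}}f\big].
$$
Minkowski's inequality and Lemma~\ref{lem:g} give $\|(g_{n,i})\|_{L^p(\ell^2)}\lesssim\|f\|_p$. This proves \eqref{eq:goal}.
\end{proof}

To pass from cubes to the boxes $A_{n,j}$, and from cones to $\Omega$, we need three more lemmas.

\begin{lemma}\label{lem:fine}
For $L\in\NN$,
$$
\sum_n\|(I-H_{4^{-n-L}})\Phi_nf\|_2^2\lesssim2^{-L/4}\|f\|_2^2.
$$
\end{lemma}

\begin{proof}
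We have $(1-e^{-4^{-L}|\xi|^2})^2\le\frac12\sum_i\int|e^{\ii u\xi_i}-1|^2\gamma_L(u)\,du$. By Plancherel's theorem and \eqref{eq:sub}, the term $n=0$ is at most $\sum_i\int\|\Phi D^i_uf\|_2^2\,\gamma_L(u)\,du$. We estimate this by Lemma~\ref{lem:L2}, using
$$
\min\{1,4^{-L}t^2\}(1+|t|)^{-1/2}\le2^{-L/4}\min\{t^2,|t|^{-1/4}\}.
$$
The function $\vartheta(t)=1-(1+t^2)^{-1/8}$ satisfies $\vartheta(t)\le\min\{t^2,1\}$ and $\vartheta(t)-\vartheta(t/2)\gtrsim\min\{t^2,|t|^{-1/4}\}$. Put $\Theta_n(\xi)=\sum_i\vartheta(2^{-n}\xi_i)$. After rescaling, the $n$th term is bounded by a constant times
$$
2^{-L/4}\int(\Theta_n-\Theta_{n+1})\,e^{-\Theta_n/26}\,|\hat f|^2\,\frac{d\xi}{(2\pi)^d}.
$$
Since $\Theta_n$ decreases with $n$, the weights add up to at most $\int_0^\infty e^{-t/26}\,dt$.
\end{proof}

Let $S^j$ be the product of $j$ copies of the uniform measure on $\{\pm\frac12\}$ and $d-j$ copies of the uniform measure on $\{\pm\frac12,\pm\frac32\}$. Then $A_{n,j}=S^j_nK_n$. Put $S^*f=\max_j|S^jf|$. The following proof represents $S^jf$ through a martingale, in the spirit of Rota \cite{Ro}.

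\begin{lemma}\label{lem:chain}
For $p>1$ we have $\|S^*f\|_p\le p'\|f\|_p$. Moreover,
$$
\Big\|\max_j|S^jf-f|\Big\|_2\le2\|\nabla f\|_2.
$$
\end{lemma}

\begin{proof}
Let $\tau$ be uniform on $\{-1,1\}^d$. For $z\in\RR^d$ consider the martingale $F_{z,j}(\tau)=\EE[f(z+\tau/2)\mid\tau_1,\dots,\tau_j]$. Then
$$
S^jf(x)=\EE\,F_{x-\tau,j}(\tau).
$$
Indeed, on the right side the $i$th variable is shifted by $-\tau_i/2$ if $i\le j$, and by $-\tau_i+\tau_i'/2$, with an independent sign $\tau_i'$, if $i>j$. Jensen's inequality, the substitution $z=x-\tau$, and Doob's inequality give the first assertion. For the second, write
$$
S^jf(x)-f(x)=\EE\big[F_{x-\tau,j}(\tau)-f(x-\tau)\big]+\EE\big[f(x-\tau)-f(x)\big].
$$
Apply the same argument to the martingale $F_{z,j}-f(z)$, and use the inequality $\EE\|f(\cdot+a\tau)-f\|_2^2\le a^2\|\nabla f\|_2^2$ with $a=\frac12$ and $a=-1$.
\end{proof}

The last lemma replaces the covering argument of \cite{NS}. Put $U_nf=\sup_{t\ge4^{-n}}H_t|f|$. H\"older's inequality, applied to the ratio of two Gaussian densities, gives for $q>1$ the Harnack inequality
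\begin{equation}\label{eq:harnack}
U_nf(x+c)\le\exp\Big(\frac{4^n|c|^2}{4(q-1)}\Big)\big(U_n|f|^q(x)\big)^{1/q}.
\end{equation}
Also, for $f\ge0$, $1<p\le2$, and $0<t_1<t_0$,
\begin{equation}\label{eq:tele}
\|(H_{t_1}f-2H_{2t_0-t_1}f)_+\|_p^p\lesssim\|H_{t_1}f\|_p^p-\|H_{t_0}f\|_p^p.
\end{equation}
To see this, let $g=H_{t_1}f$, and let $h$ be the kernel of $H=H_{t_0-t_1}$. By Jensen's inequality the left side is at most $\iint(g(x)-2Hg(y))_+^p\,h(x-y)\,dx\,dy$. Now use \eqref{eq:conv} with $b=g(x)$ and $a=Hg(y)$. The linear term vanishes on integration in $x$.

\begin{lemma}\label{lem:NS}
Let $C_n\subset\RR^d$ have at most $N$ points for each $n$, and suppose that every point of $C_{n+1}$ is within distance $R2^{-n}$ of a point of $C_n$. Then, for $1<p\le2$,
$$
\Big\|\max_n\max_{a\in C_n}U_nf(\cdot+a)\Big\|_p\lesssim\|f\|_p.
$$
\end{lemma}

\begin{proof}
Let $f\ge0$. Regard the points of $C_n$ as vertices of level $n$, and assign to each vertex of level $n+1$ a parent of level $n$ within distance $R2^{-n}$. This gives a finite forest in which a vertex of level $n$ is within distance $2R2^{-n}$ of all its descendants. Link each vertex that has children to one child whose line of descendants reaches the highest level. The links divide the forest into disjoint paths. For a path $\Gamma$, let $b_\Gamma$ be its last point and $e(\Gamma)$ its last level.

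Paths starting at the lowest level form the first generation. Any other path $\Gamma$ starts at a child of a vertex, of level $n(\Gamma)$, which lies on a path $\Gamma'$. We define the generation of $\Gamma$ to be that of $\Gamma'$ plus one. By the choice of the links, $e(\Gamma')\ge e(\Gamma)$. So $\Gamma,\Gamma',\Gamma'',\dots$ all have a vertex of level $e(\Gamma)$, and there are at most $N$ generations.

Let $\mathcal U^lf(x)$ be the maximum of $U_{e(\Gamma)}f(x+b_\Gamma)$ over the paths of generation at most $l$. By \eqref{eq:harnack}, the function in the lemma is $O((\mathcal U^Nf^q)^{1/q})$ for any $q\in(1,p)$. It suffices to show, by induction on $l$, that $\mathcal U^l$ is bounded on $L^p$ for all $p\in(1,2]$. For $l=1$ there are at most $N$ paths, and Fact~\ref{fact:1} applies.

For a later path put $t_0=4^{-n(\Gamma)}$, $t_1=4^{-e(\Gamma)}$, and $r_\Gamma=(H_{t_1}f-2H_{2t_0-t_1}f)_+$. If $t\ge t_1$, then $H_tf\le H_{t-t_1}r_\Gamma+2H_{t+2t_0-2t_1}f$ and $t+2t_0-2t_1\ge t_0$. Therefore
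$$
U_{e(\Gamma)}f\le2U_{n(\Gamma)}f+\sup_{t\ge0}H_tr_\Gamma.
$$
Since $|b_\Gamma-b_{\Gamma'}|\le4R2^{-n(\Gamma)}$ and $n(\Gamma)\le e(\Gamma')$, inequality \eqref{eq:harnack} gives
$$
\mathcal U^lf(x)\lesssim\big(\mathcal U^{l-1}f^q(x)\big)^{1/q}+\Big(\sum_\Gamma\sup_{t\ge0}\big(H_tr_\Gamma(x+b_\Gamma)\big)^p\Big)^{1/p}.
$$
The first term is controlled by the induction hypothesis with the exponent $p/q$. Each level belongs to at most $N$ of the intervals $(n(\Gamma),e(\Gamma)]$, so \eqref{eq:tele} telescopes to $\sum_\Gamma\|r_\Gamma\|_p^p\lesssim N\|f\|_p^p$. Fact~\ref{fact:1} now controls the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rd}]
Take $R=2N$. For each $n$ choose $C_n\subset Z_n$, with at most $N$ points, such that $Z_n$ lies within distance $R2^{-n}$ of $C_n$. As $C_{n+1}\subset Z_n$, Lemma~\ref{lem:NS} applies. For $f\ge0$ the identity $A_{n,j}=S^j_nK_n$ gives
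$$
\mathfrak Mf(x)\le\max_n\max_{a\in C_n}S_n^*\Phi_nf(x+a).
$$

Let $f=\chi_A$ with $|A|<\infty$, and fix $1<p<2$ and $L\in\NN$. By Proposition~\ref{prop:cone}, the function $h=\max_n\Phi_nf$ satisfies $\|h\|_p^p+\|h\|_2^2\lesssim|A|$. Put
\begin{gather*}
v_n=H_{2\cdot4^{L-n}-4^{-L-n}}h,\qquad r_n=(H_{4^{-L-n}}h-2v_n)_+,\\
e_n=|(I-H_{4^{-L-n}})\Phi_nf|,\qquad e_n'=\max_j|S_n^jv_n-v_n|.
\end{gather*}
Then $\Phi_nf\le e_n+r_n+2v_n$ and $v_n\le U_nh$. Hence
$$
S_n^*\Phi_nf\le2U_nh+S_n^*r_n+S_n^*e_n+2e_n'.
$$
By \eqref{eq:tele}, $\sum_n\|r_n\|_p^p\lesssim L|A|$. By Lemma~\ref{lem:fine}, $\sum_n\|e_n\|_2^2\lesssim2^{-L/4}|A|$. By Lemma~\ref{lem:chain} and Plancherel's theorem,
$$
\sum_n\|e_n'\|_2^2\lesssim\sum_n4^{-n}\|\nabla v_n\|_2^2\lesssim4^{-L}|A|.
$$
We apply Lemma~\ref{lem:NS} to the term $U_nh$. For the other three terms we add the measures of the level sets over $n$ and $a\in C_n$, using Lemma~\ref{lem:chain}. For $0<\lambda<1$ this yields
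$$
|\{\mathfrak M\chi_A>\lambda\}|\lesssim\big(L\lambda^{-p}+2^{-L/4}\lambda^{-2}\big)|A|.
$$
With $L=\lceil4\log_2(2/\lambda)\rceil$ the right side is $O(\lambda^{-p}\log(2/\lambda)|A|)$. Since $\mathfrak M\chi_A\le1$, the operator $\mathfrak M$ is of restricted weak type for every exponent greater than $1$, with constants independent of $d$. The Marcinkiewicz interpolation theorem completes the proof.
\end{proof}

\section{Differentiation on $\TT^\omega$}

It remains to transfer Theorem~\ref{thm:Rd} to the torus.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (iii)$\Rightarrow$(ii) follows in the usual way from the density of continuous functions, and (ii)$\Rightarrow$(i) is trivial. Lemma~\ref{lem:CS} and Theorem~\ref{thm:sweep} give (i)$\Rightarrow$(iv), as well as the last assertion. We prove (iv)$\Rightarrow$(iii). It is enough to consider $f\ge0$, $1<p\le2$, and intervals of order less than $d$, and to obtain a bound independent of $d$.

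Let $f_n$ be the integral of $f$ in all variables with indices greater than $n$. Let $M_i$ be the non-centered maximal operator over arcs in the $i$th variable, and define a function on $\TT^d$ by $f^\sharp=\max_{n<d}M_{n+1}f_{n+1}$. We have
$$
M_{n+1}f_{n+1}\le2f_n+M_{n+1}(f_{n+1}-2f_n)_+,
$$
and \eqref{eq:conv} gives $\|(f_{n+1}-2f_n)_+\|_p^p\lesssim\|f_{n+1}\|_p^p-\|f_n\|_p^p$. Summing in $n$ and using Doob's inequality, we get $\|f^\sharp\|_p\lesssim\|f\|_p$.

Suppose that $Q\in\SSS$ has order $n<d$ and type $j$. Its $(n+1)$st side is an arc $I$ of length at least $2^{-n}$ whose closure contains $0$. So the mean of $f_{n+1}$ over $g_{n+1}+I$ is at most twice the value of $M_{n+1}f_{n+1}$ at any point whose $(n+1)$st coordinate is within $2^{-n-1}$ of $g_{n+1}$. Regarding $f^\sharp$ as a periodic function on $\RR^d$, and $c(Q)$ as a point of $\RR^d$, we obtain
$$
f_{g+Q}\le2A_{n+2,j}f^\sharp\big((g_1,\dots,g_d)+c(Q)\big).
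$$
By (C), the set $\Omega$ of all such pairs $(c(Q),n+2)$ satisfies the assumption of Theorem~\ref{thm:Rd} with $4N$ in place of $N$. The boxes involved lie in a bounded set. Applying that theorem to the restriction of $f^\sharp$ to $[-\Lambda,\Lambda]^d$ and letting $\Lambda\to\infty$, we get the same inequality on $\TT^d$. This proves (iii).
\end{proof}

Let us see what Theorem~\ref{thm:main} says about some particular bases. In each case $n$ denotes the order of $Q$.

\begin{enumerate}[label=(\alph*)]
\item \emph{Euclidean cones.} If $|c(Q)|\le R2^{-n}$ for all $Q\in\SSS$, then (C) holds. So $\BB$ differentiates $L^p(\TT^\omega)$ for every $p>1$. If all the $V_k$ are represented in $\SSS$, it does not differentiate $L^1(\TT^\omega)$.

\item \emph{The critical aperture.} Given $\theta_n\in[0,1]$, let $\SSS$ consist of all admissible $Q$ with $\|c(Q)\|_\infty\le\theta_n2^{-n-1}$. The choice $\theta_n=1$ gives $\RRR$. This basis differentiates $L^\infty(\TT^\omega)$ if and only if $\theta_n=O(n^{-1/2})$. Indeed, in that case we are in the situation of (a). Conversely, the centers of order $n$ contain a segment of length $\theta_n\sqrt n\,2^{-n}$, which (C) forces to be at most $2N^22^{-n}$.

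\item \emph{Averages from a corner.} Let $\SSS=\{V_{n^2}:n\in\NN\}$, so that $|c(V_{n^2})|=\sqrt n\,2^{-n-1}$. The centers of orders $n,\dots,n+N$ are at mutual distances at least $\sqrt n\,2^{-n-N-3}$, and (C) fails. Hence, for a generic set $A$, the sequence $(\chi_A)_{g+V_{n^2}}$ has upper limit $1$ and lower limit $0$ for almost every $g$.

\item \emph{Tangential bases.} Keep in (c) only those $n$ which are powers of $2$. All centers of order at least $n$, except possibly one, then have norm at most $2^{-n}$. So (C) holds, although the centers lie in no Euclidean cone.
\end{enumerate}

Two endpoint questions are not settled here. First, Theorem~\ref{thm:orlicz} says nothing about $L^1(\TT^\omega)$ when the numbers $t_n$ are bounded. The basic case is that of the centered cubes $V_{n^2}$, which leads to the question whether Fact~\ref{fact:2} has a dimension-free weak type $(1,1)$ version. (With all radii allowed, such an inequality is false by Aldaz's theorem \cite{A}.) Second, we have not identified the largest Orlicz class differentiated by a given basis satisfying (C).

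\end{document}
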